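\documentclass{amsart}

\usepackage{amssymb, amsmath}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathscr F}}
\newcommand{\Hs}{{\mathscr H}}
\newcommand{\Cs}{{\mathscr C}}
\newcommand{\Es}{{\mathscr E}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{{\mathbf 1}}

\allowdisplaybreaks

\begin{document}

\title[Equivalence of laws for perturbed Hermite processes]
{Equivalence and singularity of laws for randomly perturbed Hermite processes}
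\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the additive perturbations of a Hermite process of order $q\ge 2$ which
leave its law absolutely continuous. No non-zero deterministic perturbation has
this property. If $q\ge 3$, neither does any non-zero independent perturbation.
By contrast, the Rosenblatt process ($q=2$) is equivalent in law to its sum with
an independent, non-constant, non-decreasing process. For perturbations which may
depend on the process in an arbitrary way we find the exact minimal roughness at
which a Girsanov theorem can hold. It depends on the parity of $q$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Hermite processes are the limits in the non-central limit theorem of Dobrushin,
Major and Taqqu \cite{DM,Ta}, and they are the standard non-Gaussian models of
self-similar noise with long memory (see \cite{PT} and the references therein).
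The Hermite process $Z$ has an order $q\ge 1$ and a Hurst parameter
$H\in(\frac12,1)$. It is a fractional Brownian motion if $q=1$ and a Rosenblatt
process if $q=2$. Let $\mu$ be its law on the space $\Cs$ of continuous functions
on $[0,1]$ vanishing at $0$, and consider
\begin{equation}\label{I1}
 Y_t = Z_t + h_t, \quad t\in[0,1].
\end{equation}
Here the {\em perturbation} $h$ is any $\Cs$-valued random variable, possibly
defined on an extension of the probability space. Let us call $h$
{\em admissible} if the law of $Y$ is absolutely continuous with respect to
$\mu$. This is necessary for a Girsanov theorem, that is, for the existence of an
equivalent probability measure under which $Y$ has law $\mu$. Conversely, such a
measure exists as soon as the law of $Y$ is equivalent to $\mu$.

For $q=1$ the deterministic admissible perturbations form the reproducing kernel
Hilbert space of $Z$, and there is a full Girsanov theory \cite{DU}. For $q=2$,
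\v Coupek, K\v r\'\i\v z and Maslowski \cite{CKM} showed that the parameter
$\lambda$ in
\begin{equation}\label{I2}
 dY_t = \lambda f(Y_t)\,dt + dZ_t,
\end{equation}
with $f$ locally Lipschitz and subject to a Lyapunov condition, can be identified
from one path on a bounded interval. They concluded that the usual Girsanov
theorem fails for the Rosenblatt process. Their proof rests on the fact, due to
Tudor and Viens \cite{TV}, that the renormalised quadratic variation of this
process converges to the process itself. On the other hand, Radon--Nikodym
derivatives for certain stochastic transformations of the Rosenblatt process have
been announced by Duncan \cite{Du}. This leaves open which Cameron--Martin and
Girsanov theorems do hold for Hermite processes. Can a non-zero admissible
perturbation be deterministic, or independent of $Z$? If it is allowed to depend
on $Z$, how regular can it be?

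We answer these questions for all $q\ge2$ and $H\in(\frac12,1)$. Put
\begin{equation}\label{I3}
 \alpha=\frac{1-H}{q},\qquad
 r=\begin{cases}1,& q \text{ odd},\\ 2,& q\text{ even},\end{cases}
 \qquad \theta=(q-r)\alpha .
\end{equation}
Throughout the paper $N$ runs through the powers of $2$. Roughness is measured by
the growth of the dyadic variations
$$ v_N(h)=\sum_{k=0}^{N-1}|\Delta_{N,k}h|,\qquad
 \Delta_{N,k}h=h_{(k+1)/N}-h_{k/N}.$$
The answers are as follows.
\begin{enumerate}
\item[(a)] The measure $\mu$ is singular to its translate by any non-zero
element of $\Cs$.
\item[(b)] If $q\ge3$, every admissible perturbation independent of $Z$ is
zero. If $q=2$, non-zero ones exist, and all of them are non-decreasing and
singular with respect to Lebesgue measure.
\item[(c)] If $q\ge 3$, every admissible perturbation with
$\liminf_N N^{-\theta}v_N(h)=0$ is zero. If $q=2$, so that $\theta=0$, the same
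holds for every absolutely continuous one. For each $q\ge2$ there is an almost
surely non-zero perturbation with $\E v_N(h)\le CN^\theta$ for which the law of
$Y$ is equivalent to $\mu$.
\end{enumerate}

In Section \ref{sec:2} we expand averages of local functionals of $Z$ in Hermite
processes of lower order. This is a form of the classical reduction principle
\cite{DM,Ta}, and for the quadratic variation it is the reproduction property of
Chronopoulou, Tudor and Viens \cite{CTV}. What matters for us is that the
coefficients of the expansion are given by a Cameron--Martin shift of the
underlying Gaussian noise.

In Section \ref{sec:3} this is used to construct one set of full $\mu$-measure
from which all the singularity statements are deduced. The set is defined by
renormalised nonlinear identities, as in \cite{CKM} and in Hairer's proof that
the $\Phi^4_3$ measure is singular to its smooth translates (see \cite{FP}). The
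admissible perturbations are constructed in Section \ref{sec:4}. For odd $q$ a
shift of the Gaussian noise attains the threshold. For even $q$ such a shift is
too rough, and we use Dynkin's isomorphism \cite{Dy} instead.

\section{Hermite processes and shifts of the driving noise}\label{sec:2}

We fix $q\ge2$ and $H\in(\frac12,1)$ and use the notation \eqref{I3}. Note that
$2q\alpha<1$. For $0\le m\le q$ we put $H_m=1-m\alpha$, so that $H_q=H$. The
letter $C$ denotes a generic constant, $\|\cdot\|_2$ is the norm of
$L^2(\Omega)$, and $\D$ is the set of dyadic rationals in $[0,1]$. When $t\in\D$
is given, it is understood that $N$ is so large that $Nt$ is an integer. For
Wiener chaos, Wick products and the Cameron--Martin theorem we refer to
\cite{Ja}.

\subsection{Hermite processes}
For bounded measurable functions $f,g$ on $\R$ with compact support let
$$ Kg(s)=\int_\R|s-t|^{-2\alpha}g(t)\,dt,\qquad [f,g]=\int_\R f\,Kg\,ds .$$
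Let $\Hs$ be the Hilbert space obtained by completion, with norm $\|\cdot\|$, and
let $W$ be an $\Hs$-isonormal process. With
$\delta_s^\e=(2\e)^{-1}\one_{[s-\e,s+\e]}$, the limits
\begin{equation}\label{eq:def}
 Z^{(m)}(f)=\lim_{\e\downarrow0}\int_\R f(s)\,{:}W(\delta_s^\e)^m{:}\,ds,
 \quad 0\le m\le q,
\end{equation}
exist in $L^2(\Omega)$, belong to the $m$-th Wiener chaos, and satisfy
\begin{equation}\label{eq:var}
 \E Z^{(m)}(f)^2=m!\iint f(s)f(t)|s-t|^{-2m\alpha}\,ds\,dt .
\end{equation}
For $m\ge1$ the continuous version of $Z^{(m)}_t=Z^{(m)}(\one_{[0,t]})$ is, up to
a positive constant, the Hermite process of order $m$ with Hurst parameter $H_m$
(see \cite{PT}), and $Z^{(0)}_t=t$. The constant plays no role, and we take
$Z=Z^{(q)}$. We also write
$$\zeta_m=Z^{(m)}_1,\qquad \zeta=\zeta_q,\qquad \sigma^2=\E\zeta^2 .$$

Let $\Hs_0$ be the closure in $\Hs$ of the functions supported in $[0,1]$, and
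let $\F_0$ be the completed $\sigma$-algebra generated by $W(g)$, $g\in\Hs_0$. If
$f$ is supported in $[0,1]$, then $Z^{(m)}(f)$ is $\F_0$-measurable. This is
clear from \eqref{eq:def} when the support lies in $(0,1)$, and it follows in
general from \eqref{eq:var}.

\subsection{Shifting the noise by a constant}

\begin{lemma}\label{lem:e}
For each integer $j\ge0$ there is an element $e_j\in\Hs_0$ with
$\|e_j\|\le C(j+1)$ such that $[g,e_j]=\int_0^1g(s)s^j\,ds$ for all bounded $g$
supported in $[0,1]$.
\end{lemma}

\begin{proof}
Extend $s^j$ from $[0,1]$ to a function $u$ supported in $[-1,2]$ with Lipschitz
constant at most $j+1$. Then
$\int|\hat u(\omega)|^2|\omega|^{1-2\alpha}\,d\omega\le C(j+1)^2$. Since
$\|g\|^2$ is a constant multiple of
$\int|\hat g(\omega)|^2|\omega|^{2\alpha-1}\,d\omega$, we get
$|\int gu|\le C(j+1)\|g\|$. Now apply the Riesz representation theorem.
\end{proof}

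Put $e=e_0$ and $\Es(g)=\exp(W(g)-\frac12\|g\|^2)$. Passing from $\P$ to
$\Es(ce)\P$, $c\in\R$, amounts to replacing $W(g)$ by $W(g)+c\int g$ for $g$
supported in $[0,1]$. By \eqref{eq:def} and the binomial formula for Wick powers,
the processes $(Z^{(m)}_t)_{t\in[0,1]}$ then have the joint law that
\begin{equation}\label{eq:shift}
 Z^{(m),c}_t:=\sum_{j=0}^m\binom mj c^jZ^{(m-j)}_t,\quad t\in[0,1],
\end{equation}
have under $\P$.

\begin{definition}
For $F\in L^2(\Omega,\F_0)$ we define the numbers $a_m(F)$ by
$$ \E\big(F\Es(ce)\big)=\sum_{m\ge0}a_m(F)c^m,\quad c\in\R .$$
\end{definition}

If $F=\sum_m I_m(f_m)$ is the chaos expansion, with symmetric kernels
$f_m\in\Hs_0^{\otimes m}$, then $a_m(F)=[f_m,e^{\otimes m}]$. Thus each $a_m$ is
a bounded linear functional, $a_0(F)=\E F$, and $a_j(\zeta_m)=\delta_{jm}$ by
\eqref{eq:shift}. If $q$ is even, functions of $\zeta$ are invariant under
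$W\mapsto-W$ and have no components of odd order. Hence, for either parity,
\begin{equation}\label{eq:parity}
 a_m(F)=0\ \text{ for } 0\le m<r,\quad
 \text{if $F$ is a centred function of $\zeta$.}
\end{equation}

\subsection{Averages of local functionals}
The operators $U_{N,k}g(s)=N^{1-\alpha}g(Ns-k)$ are unitary on $\Hs$. For a
functional $F$ of $W$ we denote by $F_{N,k}$ the same functional of the isonormal
process $W\circ U_{N,k}$. By \eqref{eq:def},
\begin{equation}\label{eq:scaling}
 \varphi(\zeta_m)_{N,k}=\varphi\big(N^{H_m}\Delta_{N,k}Z^{(m)}\big)
\end{equation}
for every Borel function $\varphi$.

\begin{lemma}\label{lem:cov}
For $F,G\in L^2(\Omega,\F_0)$ and $n=|j-k|\ge1$ we have
$$\Big|\E F_{N,j}G_{N,k}-\sum_{m=0}^q m!\,a_m(F)a_m(G)\,n^{-2m\alpha}\Big|
 \le C\|F\|_2\|G\|_2\,n^{-2(q+1)\alpha}.$$
\end{lemma}

\begin{proof}
For $n\le3$ this follows from the Cauchy--Schwarz inequality, so by symmetry we
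may assume that $n=k-j\ge4$. Define a contraction $T$ on $\Hs_0$ by
$$[Tf,g]=[U_{N,j}f,U_{N,k}g]
 =\int_0^1\!\!\int_0^1f(s)g(t)(n+t-s)^{-2\alpha}\,ds\,dt .$$
If $f_m$ and $g_m$ are the kernels of $F$ and $G$, then
\begin{equation}\label{eq:T}
 \E F_{N,j}G_{N,k}=\sum_{m\ge0}m!\,[T^{\otimes m}f_m,g_m].
\end{equation}
We expand
$(n+t-s)^{-2\alpha}=\sum_{i\ge0}\binom{-2\alpha}{i}n^{-2\alpha-i}(t-s)^i$. The
binomial coefficients are at most $1$ in modulus, and by Lemma \ref{lem:e} the
bilinear form on $\Hs_0$ with kernel $(t-s)^i$ has norm at most $C2^i(i+1)^2$.
With $T_0f=n^{-2\alpha}[f,e]e$ it follows that
$$\|T-T_0\|\le Cn^{-2\alpha-1},\qquad \|T\|\le\min\{1,Cn^{-2\alpha}\}.$$
The terms with $m>q$ in \eqref{eq:T} contribute at most
$\|T\|^{q+1}\|F\|_2\|G\|_2$. In the other terms we replace $T$ by $T_0$. This
produces the sum in the statement, with an error at most
$Cn^{-2\alpha-1}\|F\|_2\|G\|_2$. Finally, $2\alpha+1>2(q+1)\alpha$.
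\end{proof}

From now on we fix a number $\delta$ with
$0<\delta<\min\{\alpha,\frac12-q\alpha\}$.

\begin{proposition}\label{prop:exp}
The following assertions hold.
\begin{enumerate}
\item[\rm(i)] For all $F\in L^2(\Omega,\F_0)$ and $t\in\D$,
$$\Big\|\frac1N\sum_{0\le k<Nt}F_{N,k}
 -\sum_{m=0}^qa_m(F)N^{-m\alpha}Z^{(m)}_t\Big\|_2
 \le C\|F\|_2N^{-q\alpha-\delta}.$$
\item[\rm(ii)] Let $1\le p\le q$. If $F^{[0]},\dots,F^{[N-1]}\in L^2(\Omega,\F_0)$
satisfy $a_m(F^{[k]})=0$ for all $k$ and all $m<p$, then
$$\Big\|\frac1N\sum_{k=0}^{N-1}F^{[k]}_{N,k}\Big\|_2^2
 \le CN^{-2p\alpha}\,\frac1N\sum_{k=0}^{N-1}\|F^{[k]}\|_2^2 .$$
\end{enumerate}
\end{proposition}

\begin{proof}
We use that $\sum_{k=0}^{N-1}(1+|j-k|)^{-b}\le C_bN^{1-b}$ for $0<b<1$ and
$0\le j<N$.

(i): Put $G=F-\sum_{m\le q}a_m(F)\zeta_m$. By \eqref{eq:scaling} the expression
inside the norm equals $\frac1N\sum_{k<Nt}G_{N,k}$. Since $a_m(G)=0$ for
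$m\le q$, Lemma \ref{lem:cov} gives
$$|\E G_{N,j}G_{N,k}|\le C\|F\|_2^2(1+|j-k|)^{-2q\alpha-2\delta}.$$
It remains to sum over $j$ and $k$.

(ii): By Lemma \ref{lem:cov},
$$|\E F^{[j]}_{N,j}F^{[k]}_{N,k}|
 \le C\big(\|F^{[j]}\|_2^2+\|F^{[k]}\|_2^2\big)(1+|j-k|)^{-2p\alpha},$$
and again we sum.
\end{proof}

\section{Singularity of laws}\label{sec:3}

\subsection{A set of full measure}
We shall pass from $Z$ to $Z^{(r)}$ by Lipschitz functionals, and return from
$Z^{(r)}$ to $Z$ by polynomials. The first step needs a suitable test function.

\begin{lemma}\label{lem:psi}
There is a function $\psi\in C^2(\R)$, with $\psi'$ and $\psi''$ bounded, such
that
$$\E\psi(\zeta)=\E\psi'(\zeta)=0,\qquad a_r(\psi(\zeta))=1 .$$
If $q$ is even, $\psi$ can be chosen convex.
\end{lemma}

\begin{proof}
For even $q$ let $p(x)=x^2-\sigma^2$. By \eqref{eq:shift} and the orthogonality
of the chaoses, $a_2(p(\zeta))=q^2\,\E\zeta_{q-1}^2>0$. For odd $q$ let
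$p(x)=x^3-3\sigma^2x$. Then \eqref{eq:shift} gives
$a_1(p(\zeta))=3q\,\E\zeta_q^2\zeta_{q-1}$. By the diagram formula this is a
positive multiple of
$$\int_{[0,1]^3}|s-t|^{-(q+1)\alpha}|s-u|^{-(q-1)\alpha}
 |t-u|^{-(q-1)\alpha}\,ds\,dt\,du .$$
In both cases $a_r(p(\zeta))>0$ and $\E p(\zeta)=\E p'(\zeta)=0$.

Take a smooth function $\chi:\R\to[0,1]$ with compact support which equals $1$
near $0$. For $R\ge 1$ let $p_R$ be the function which agrees with $p$ near $0$
and satisfies $p_R''=p''\chi(\cdot/R)$, and put
$$\psi_R(x)=p_R(x)-\E p_R(\zeta)-x\,\E p_R'(\zeta).$$
By dominated convergence, $\psi_R(\zeta)\to p(\zeta)$ in $L^2(\Omega)$ as
$R\to\infty$. For large $R$ the function $\psi=\psi_R/a_r(\psi_R(\zeta))$
therefore has the required properties.
\end{proof}

We fix such a $\psi$, convex if $q$ is even. For $y\in\Cs$ and $t\in\D$ we put
$$V_N(y)_t=N^{r\alpha-1}\sum_{0\le k<Nt}\psi\big(N^H\Delta_{N,k}y\big).$$
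The way back is a Richardson extrapolation. Let $\ell=q/r$, which is an integer,
and let $w_0,\dots,w_q$ solve the Vandermonde system
\begin{equation}\label{eq:w}
 \sum_{i=0}^qw_i2^{-im\alpha}=\delta_{mq},\quad 0\le m\le q .
\end{equation}
Writing $N_i=2^iN$, for $x:\D\to\R$ and $t\in\D$ we put
$$\Pi_N(x)_t=N^{q\alpha}\sum_{i=0}^q\frac{w_i}{N_i}
 \sum_{0\le k<N_it}\big(N_i^{H_r}\Delta_{N_i,k}x\big)^{\ell}.$$
We denote by $V(y)$ and $\Pi(x)$ the pointwise limits on $\D$ as $N\to\infty$,
whenever they exist. Continuous functions are identified with their restrictions
to $\D$.

\begin{definition}
Let $S$ be the Borel set of all $y\in\Cs$ such that
\begin{enumerate}
\item[\rm(S1)] $V(y)$ and $\Pi(V(y))$ exist, and $\Pi(V(y))=y$;
\item[\rm(S2)] $\frac1N\sum_{0\le k<N}(N^H\Delta_{N,k}y)^2\to\sigma^2$;
\item[\rm(S3)] $\frac1N\sum_{0\le k<Nt}\psi'(N^H\Delta_{N,k}y)\to0$ for all
$t\in\D$.
\end{enumerate}
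\end{definition}

By (S1), the map $V$ is injective on $S$. If $q=2$, then $\ell=1$ and
\eqref{eq:w} gives $\Pi_N(x)_t=x_t-x_0$, so in that case $V(y)=y$ for all
$y\in S$.

\begin{proposition}\label{prop:S}
Almost surely, $V(Z)=Z^{(r)}$ and $\Pi(Z^{(r)})=Z$. Moreover, $\mu(S)=1$.
\end{proposition}

\begin{proof}
We apply Proposition \ref{prop:exp}(i) and \eqref{eq:scaling}. For
$F=\psi(\zeta)$, using \eqref{eq:parity}, we obtain
$\|V_N(Z)_t-Z^{(r)}_t\|_2\le CN^{-\delta}$. Next take $F=\zeta_r^{\ell}$. By
\eqref{eq:shift}, $\E(F\Es(ce))$ is a monic polynomial of degree $q$ in $c$, so
$a_q(F)=1$. In view of \eqref{eq:w} we obtain
$\|\Pi_N(Z^{(r)})_t-Z_t\|_2\le CN^{-\delta}$. Finally, the choices $F=\zeta^2$
and $F=\psi'(\zeta)$ give the limits in (S2) and (S3), with errors
$O(N^{-\alpha})$ in $L^2(\Omega)$. All these errors are summable over the powers
of $2$, so the limits hold almost surely.
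\end{proof}

In particular, $Z+h\in S$ almost surely for every admissible perturbation $h$.

\subsection{Regular perturbations}
A function of bounded variation will be called {\em singular} if its Stieltjes
measure is singular with respect to Lebesgue measure.

\begin{theorem}\label{thm:reg}
Let $y\in S$ and $h\in\Cs$, and suppose that $y+h\in S$.
\begin{enumerate}
\item[\rm(i)] If $q\ge3$ and $\liminf_NN^{-\theta}v_N(h)=0$, then $h=0$.
\item[\rm(ii)] If $q=2$ and $h$ has bounded variation, then $h$ is singular.
\end{enumerate}
Consequently, both implications hold almost surely for every admissible
perturbation $h$, whatever its joint law with $Z$.
\end{theorem}

\begin{proof}
Write $[x]_s^t=x_t-x_s$. Since $r\alpha-1+H=-\theta$, for all $z,g\in\Cs$ and
$s<t$ in $\D$ we have
\begin{equation}\label{eq:lip}
 \big|[V_N(z+g)-V_N(z)]_s^t\big|
 \le\|\psi'\|_\infty N^{-\theta}\sum_{Ns\le k<Nt}|\Delta_{N,k}g| .
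\end{equation}

(i): By \eqref{eq:lip} we have $V(y+h)=V(y)$, and $V$ is injective on $S$.

(ii): Here $\theta=0$ and $r\alpha-1=-H$. We first show that, for all $t\in\D$,
\begin{equation}\label{eq:ac}
 V_N(y+g)_t-V_N(y)_t\to0\quad\text{if $g\in\Cs$ is absolutely continuous.}
\end{equation}
By \eqref{eq:lip} and density in $W^{1,1}(0,1)$ we may assume that $g$ is
piecewise linear with dyadic nodes. For large $N$ let $b_k$ be its slope on
$[\frac kN,\frac{k+1}N]$. By Taylor's formula the difference in \eqref{eq:ac}
equals
$$\frac1N\sum_{0\le k<Nt}b_k\,\psi'(N^H\Delta_{N,k}y)+O(N^{H-1}),$$
and this tends to zero by (S3).

Now let $h=h^{\rm a}+h^{\rm s}$ be the Lebesgue decomposition. Since $V$ is the
identity on $S$, \eqref{eq:ac} and \eqref{eq:lip} give, for $s<t$ in $\D$,
$$|h_t-h_s|=\lim_N\big|[V_N(y+h)-V_N(y+h^{\rm a})]_s^t\big|
 \le\|\psi'\|_\infty\,|dh^{\rm s}|([s,t]).$$
Hence $|dh|\le\|\psi'\|_\infty|dh^{\rm s}|$, and $h$ is singular.
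\end{proof}

For $q\ge3$ we have $\theta>0$, and \eqref{eq:ac} is immediate from
\eqref{eq:lip}. Thus, for every $q\ge2$,
\begin{equation}\label{eq:recover}
 \Pi(V(y+g))=y\quad\text{for $y\in S$ and absolutely continuous $g\in\Cs$.}
\end{equation}

\subsection{Independent perturbations}
For independent perturbations no regularity is needed. We shall use the
inequality of Carbery and Wright \cite[Theorem 8]{CW}: if $G\neq0$ belongs to the
sum of the Wiener chaoses of order at most $q$, then
\begin{equation}\label{eq:CW}
 \P(|G|\le\e\|G\|_2)\le C_q\,\e^{1/q},\quad\e>0 .
\end{equation}
It is proved there for polynomials in finitely many variables, with a constant
independent of the dimension, and it extends by approximation. By \eqref{eq:CW},
a sequence in this sum of chaoses which tends to zero on a set of positive
probability tends to zero in $L^2(\Omega)$.

\begin{theorem}\label{thm:ind}
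Let $h$ be a perturbation independent of $Z$.
\begin{enumerate}
\item[\rm(i)] If $q\ge3$, then $h=0$ almost surely on $\{Z+h\in S\}$. Hence the
part of the law of $Z+h$ which is absolutely continuous with respect to $\mu$
equals $\P(h=0)\mu$, and $h$ is admissible only if $h=0$ almost surely.
\item[\rm(ii)] If $q=2$, then $h$ is non-decreasing and singular almost surely on
$\{Z+h\in S\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The set $S$ does not depend on $h$. By Fubini's theorem we may therefore assume
that $h$ is deterministic and that the event $A=\{Z\in S,\ Z+h\in S\}$ has
positive probability. Put
$$\eta_{N,k}=N^H\Delta_{N,k}h,\qquad d_N=\frac1N\sum_{k=0}^{N-1}\eta_{N,k}^2 .$$

{\em Step 1.} We show that $d_N\to0$. Let
$X_N=\frac1N\sum_k\eta_{N,k}\,N^H\Delta_{N,k}Z$. By (S2), applied to $Z$ and to
$Z+h$, we have $d_N+2X_N\to0$ on $A$. By Proposition \ref{prop:exp}(ii) with
$p=q$ we have $\E X_N^2\le CN^{-2q\alpha}d_N$. Suppose that $d_N$ were bounded
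away from zero along a subsequence. Along it, $X_N/d_N$ would tend to $0$ in
$L^2(\Omega)$ and to $-\frac12$ on $A$, which is impossible.

{\em Step 2.} We show that there is a deterministic function $\kappa:\D\to\R$
with $\kappa_0=0$ such that
\begin{equation}\label{eq:kappa}
 V(Z+h)=Z^{(r)}+\kappa\quad\text{almost surely on }A .
\end{equation}
Fix $t\in\D$ and let $D_N=V_N(Z+h)_t-V_N(Z)_t$. The random variables
$\psi(\zeta+\eta_{N,k})-\psi(\zeta)$ are bounded by
$\|\psi'\|_\infty|\eta_{N,k}|$. After centring they satisfy \eqref{eq:parity}, so
Proposition \ref{prop:exp}(ii) with $p=r$ gives
$$\|D_N-\E D_N\|_2^2\le Cd_N\to0 .$$
As $D_N$ converges on $A$, the numbers $\E D_N$ converge to a limit $\kappa_t$,
and $D_N\to\kappa_t$ almost surely on $A$. Together with Proposition
\ref{prop:S} this proves \eqref{eq:kappa}, with
\begin{equation}\label{eq:kappa2}
 \kappa_t=\lim_NN^{r\alpha-1}\sum_{0\le k<Nt}\E\psi(\zeta+\eta_{N,k}).
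\end{equation}

{\em Step 3: the case $q=2$.} Since $V$ is the identity on $S$, \eqref{eq:kappa}
says that $h=\kappa$ on $\D$. By convexity,
$\E\psi(\zeta+\eta)\ge\E\psi(\zeta)+\eta\,\E\psi'(\zeta)=0$ for all $\eta\in\R$.
Thus $h$ is non-decreasing by \eqref{eq:kappa2}, and it is singular by Theorem
\ref{thm:reg}(ii).

{\em Step 4: the case $q\ge3$.} Fix $t\in\D$ and consider
$$G_N=\Pi_N(Z^{(r)}+\kappa)_t-\Pi_N(Z^{(r)})_t-h_t .$$
By (S1) and \eqref{eq:kappa}, $G_N\to0$ almost surely on $A$. Each $G_N$ is
$\F_0$-measurable and belongs to the sum of the chaoses of order at most $q$. By
\eqref{eq:CW}, $G_N\to0$ in $L^2(\Omega)$, and therefore $a_{q-r}(G_N)\to0$.

This coefficient can be computed exactly. By \eqref{eq:shift}, it is the
coefficient of $c^{q-r}$ in the expectation of $G_N$ with $Z^{(r)}$ replaced by
$Z^{(r),c}$. For $M=N_i$ put
$$u=M^{H_r}\Delta_{M,k}Z^{(r),c},\qquad v=M^{H_r}\Delta_{M,k}\kappa .$$
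Then $u$ is a polynomial of degree $r$ in $c$ with deterministic leading
coefficient $M^{-r\alpha}$. Hence $(u+v)^\ell-u^\ell$ has degree at most
$r(\ell-1)=q-r$, and the coefficient of $c^{q-r}$ in it is
$$\ell\,v\,M^{-(q-r)\alpha}=\ell\,M^{1-q\alpha}\Delta_{M,k}\kappa .$$
Because $q-r\ge1$, the constant $h_t$ does not contribute. Summing over $k$ and
$i$ and using \eqref{eq:w}, we find
$$a_{q-r}(G_N)=\ell\,\kappa_t\sum_{i=0}^qw_i2^{-iq\alpha}=\ell\,\kappa_t .$$
It follows that $\kappa=0$. Thus $V(Z+h)=V(Z)$ almost surely on $A$, and $h=0$
by the injectivity of $V$ on $S$.
\end{proof}

\begin{theorem}\label{thm:det}
For every $q\ge2$ and every deterministic $h\in\Cs\setminus\{0\}$, the laws of
$Z$ and $Z+h$ are mutually singular.
\end{theorem}

\begin{proof}
For $q\ge3$ this is contained in Theorem \ref{thm:ind}. Let $q=2$ and suppose
that the laws are not mutually singular. Then $\P(Z+h\in S)>0$, so $h$ is a
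singular function by Theorem \ref{thm:ind}(ii).

On the other hand, $h$ belongs to the reproducing kernel Hilbert space of $Z$,
that is, $|\int f\,dh|\le C\|Z^{(2)}(f)\|_2$ for all step functions $f$ on
$[0,1]$. Otherwise there would be step functions $f_n$ with $\int f_n\,dh=1$ and
$\|Z^{(2)}(f_n)\|_2\le2^{-n}$, and the set $\{y:\int f_n\,dy\to0\}$ would
separate the two laws. By \eqref{eq:var} and Young's inequality,
$\|Z^{(2)}(f)\|_2\le C\|f\|_{L^2(0,1)}$. Hence $h\in W^{1,2}(0,1)$. Being also
singular, $h$ is zero, a contradiction.
\end{proof}

\begin{example}
Let $b_1,b_2:[0,1]\times\Cs\to\R$ be Borel functions and let $\nu_i$ be the law
of any weak solution of
$$dY_t=b_i(t,Y)\,dt+dZ_t,\quad Y_0=0 .$$
Then $\nu_i$ is carried by the set $S_i$ of all $y$ such that $b_i(\cdot,y)$ is
integrable and $y-\int_0^\cdot b_i(s,y)\,ds\in S$. By Theorem \ref{thm:reg},
$b_1(\cdot,y)=b_2(\cdot,y)$ almost everywhere for $y\in S_1\cap S_2$. Thus
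$\nu_1$ and $\nu_2$ are mutually singular on the set where the drifts differ.
This extends the singularity result of \cite{CKM} for \eqref{I2} to all orders
and all integrable drifts.
\end{example}

\begin{example}
Consider the delay equation
$$dY_t=Y_{t-1}\,dt+dZ_t,\quad t\ge0,\qquad Y|_{[-1,0]}=x\in C[-1,0].$$
The controlled equation $y'=y(\cdot-1)+u$ is null controllable. Indeed,
multiplying the free solution by a smooth function equal to $1$ on $[-1,\frac32]$
and to $0$ on $[2,\infty)$ yields a solution with a $C^1$ control supported in
$[\frac32,3]$. For fractional Brownian noise the Cameron--Martin theorem then
shows that the laws of $Y|_{[2,3]}$ are equivalent for all $x$. This is the
correspondence between null controllability and equivalence of laws for Gaussian
noise (see \cite{DaZ,MvN}).

The correspondence breaks down for every $q\ge2$. By \eqref{eq:recover} and
stationarity of the increments, the segment $Y|_{[n,n+1]}$ determines the
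increments of $Z$ on $[n,n+1]$, and hence the segment $Y|_{[n-1,n]}$, through a
Borel map that does not depend on $x$. By induction it determines $x$. For each
integer $n\ge0$ the laws of $Y|_{[n,n+1]}$ for different $x$ are therefore
mutually singular.
\end{example}

\section{Equivalence of laws at the critical roughness}\label{sec:4}

In this section we show that Theorem \ref{thm:reg} is sharp and that the
Rosenblatt process is a true exception in Theorem \ref{thm:ind}.

\begin{theorem}\label{thm:sharp}
For every $q\ge2$ and $H\in(\frac12,1)$ there is a perturbation $h$ such that
\begin{enumerate}
\item[\rm(i)] $h\ne0$ almost surely;
\item[\rm(ii)] the law of $Z+h$ is equivalent to $\mu$;
\item[\rm(iii)] $\E v_N(h)\le CN^{\theta}$ for all $N$.
\end{enumerate}
If $q=2$, then $h$ can be taken non-decreasing and independent of $Z$.
\end{theorem}

For even $q$ the perturbation is built from the occupation measure of a stable
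process. Let $\xi$ be the symmetric stable L\'evy process of index $1-2\alpha$ on
$\R$. It is transient, and after a linear change of time its potential operator
is $K$ (see \cite{Sa}), that is,
$\int_0^\infty {\bf E}_xg(\xi_s)\,ds=Kg(x)$. We start $\xi$ from the uniform
distribution on $(0,1)$ and denote its law by ${\bf P}$. Put $\rho=\one_{[0,1]}$
and note that $K\rho$ is bounded and continuous. The formula
$$\Q(d\xi,d\tau)=\|\rho\|^{-2}\rho(\xi_\tau)\,{\bf P}(d\xi)\,d\tau,
 \quad\tau\in(0,\infty),$$
defines a probability measure. We work under $\P\otimes\Q$ and set
$$L_t=\int_0^\tau\one_{[0,t]}(\xi_s)\,ds,\quad t\in[0,1],\qquad
 \gamma=W(\rho)/\|\rho\| .$$

The first part of the next lemma is a case of Dynkin's isomorphism \cite{Dy}; we
include the short proof. A different link between the Rosenblatt process and
stable processes is studied in \cite{BGT}.

\begin{lemma}\label{lem:dynkin}
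The following assertions hold.
\begin{enumerate}
\item[\rm(i)] Almost surely, $L\in\Cs$ and $L_1>0$. The law of $Z^{(2)}+2L$ equals
the law of $Z^{(2)}$ under $\gamma^2\P$.
\item[\rm(ii)] $\Q(\Delta_{N,k}L>0)\le CN^{-2\alpha}$ for $0\le k<N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): Let $f$ be a step function supported in $[0,1]$ and put $Bg=f\,Kg$. Ordering
the times $s_1<\dots<s_n<\tau$ and using the Markov property, we obtain
$$\E_\Q\Big(\int_0^\tau f(\xi_s)\,ds\Big)^n
 =n!\,\|\rho\|^{-2}\,[\rho,B^n\rho],\quad n\ge0 .$$
Since $|B^n\rho|\le(\|f\|_\infty\|K\rho\|_\infty)^n\rho$, for small
$\|f\|_\infty$ it follows that
\begin{equation}\label{eq:kac}
 \E_\Q\exp\Big(2\int_0^\tau f(\xi_s)\,ds\Big)
 =\|\rho\|^{-2}\sum_{n\ge0}[\rho,(2B)^n\rho].
\end{equation}

We have $[Bg,g']=\int f\,Kg\,Kg'\,ds$. By \eqref{eq:def} and \eqref{eq:var}, this
means that $B$ is the symmetric Hilbert--Schmidt operator on $\Hs$ associated
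with the second chaos variable $Z^{(2)}(f)$, and that its norm is at most
$C\|f\|_\infty$. Thus $Z^{(2)}(f)=\sum_j\lambda_j(W(g_j)^2-1)$, where $(g_j)$ is
an orthonormal basis of $\Hs$ with $Bg_j=\lambda_jg_j$. For small $\|f\|_\infty$,
under the probability measure proportional to $\exp(Z^{(2)}(f))\P$ the variables
$W(g_j)$ are independent centred Gaussians with variances $(1-2\lambda_j)^{-1}$.
Hence
$$\frac{\E\gamma^2\exp Z^{(2)}(f)}{\E\exp Z^{(2)}(f)}
 =\|\rho\|^{-2}\,[\rho,(I-2B)^{-1}\rho],$$
which is the right-hand side of \eqref{eq:kac}.

The finite-dimensional distributions of $Z^{(2)}+2L$ under $\P\otimes\Q$ and of
$Z^{(2)}$ under $\gamma^2\P$ therefore have the same moment generating functions
near the origin, so they coincide. In particular $L_0=0$ and $L$ is uniformly
continuous on $\D$, almost surely. Being monotone, $L$ is continuous. Finally,
$L_1>0$ because $\tau>0$ and $\xi$ is right continuous with $\xi_0\in(0,1)$.

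(ii): Let $J=[\frac kN,\frac{k+1}N]$ and let $T_J$ be the entrance time of $\xi$
in $J$. On $J$ we have $K\one_J\ge N^{2\alpha-1}$, so the strong Markov property
gives
$$N^{2\alpha-1}\,{\bf P}(T_J<\infty)\le[\rho,\one_J]\le N^{-1}\|K\rho\|_\infty .$$
A second application of the strong Markov property gives
$$\Q(\Delta_{N,k}L>0)\le\Q(T_J\le\tau)
 \le\|\rho\|^{-2}\|K\rho\|_\infty\,{\bf P}(T_J<\infty),$$
and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
a) {\em The case of odd $q$.} We shift the noise by the constant $1$ and take
$$h=Z^{(q),1}-Z=\sum_{j=1}^q\binom qjZ^{(q-j)} .$$
By \eqref{eq:shift}, $Z+h$ has the law of $Z$ under $\Es(e)\P$, which gives (ii).
Since $\E h_1=1$, \eqref{eq:CW} gives (i). By \eqref{eq:var},
$\E v_N(Z^{(m)})\le CN^{1-H_m}=CN^{m\alpha}$, and (iii) follows because
$\theta=(q-1)\alpha$.

b) {\em The case of even $q$.} The measure $\gamma^2\P$ is equivalent to $\P$. By
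Lemma \ref{lem:dynkin}(i) and Proposition \ref{prop:S}, the limit
$$Y=\Pi(Z^{(2)}+2L)$$
exists almost surely and defines an element of $\Cs$, and the pair
$(Z^{(2)}+2L,Y)$ has the law of $(Z^{(2)},Z)$ under $\gamma^2\P$. Put $h=Y-Z$.
Then (ii) holds. Moreover $V(Y)-V(Z)=2L\neq0$ almost surely, which gives (i). If
$q=2$, then $h=2L$ is non-decreasing and independent of $Z$.

It remains to prove (iii). Fix $N$ and $k$, and write $\Delta=\Delta_{N,k}$ and
$J=[\frac kN,\frac{k+1}N]$. Passing from $\P$ to $\Es(c\rho)\P$ adds
$c[\delta^\e_s,\rho]$ to $W(\delta_s^\e)$ in \eqref{eq:def}, and
$[\delta^\e_s,\rho]\to K\rho(s)$ uniformly on $J$. As in \eqref{eq:shift}, and by
the orthogonality of the chaoses,
$$\E\big(\Es(c\rho)(\Delta Z)^2\big)
 =\sum_{j=0}^q\binom qj^2c^{2j}\,\E Z^{(q-j)}\big(\one_J(K\rho)^j\big)^2 .$$
The coefficient of $c^2$ in $\Es(c\rho)$ is $\frac12\|\rho\|^2(\gamma^2-1)$.
Comparing the coefficients of $c^2$ and using \eqref{eq:var}, we get
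\begin{equation}\label{eq:second}
\begin{aligned}
 \E(\Delta Y)^2-\E(\Delta Z)^2&=\E(\gamma^2-1)(\Delta Z)^2\\
 &=\frac{2q^2}{\|\rho\|^{2}}\,\E Z^{(q-1)}(\one_JK\rho)^2\le CN^{-2H-2\alpha}.
\end{aligned}
\end{equation}

Let $A=\{\Delta L>0\}$. This event is independent of $Z$, so by Lemma
\ref{lem:dynkin}(ii),
$$\E\one_A(\Delta Z)^2=\Q(A)\,\sigma^2N^{-2H}\le CN^{-2H-2\alpha}.$$
The increment of $\Pi(x)$ over $J$ depends only on the increments of $x$ inside
$J$. Off $A$ the function $L$ is constant on $J$, and therefore
$\Delta Y=\Delta Z$ there. With \eqref{eq:second} this yields
$$\E\one_A(\Delta Y)^2=\E(\Delta Y)^2-\E(\Delta Z)^2+\E\one_A(\Delta Z)^2
 \le CN^{-2H-2\alpha}.$$
By the Cauchy--Schwarz inequality and Lemma \ref{lem:dynkin}(ii) again,
$$\E|\Delta h|\le\Q(A)^{\frac12}
 \big(\|\one_A\Delta Y\|_2+\|\one_A\Delta Z\|_2\big)\le CN^{-H-2\alpha}.$$
Summing over $k$ gives $\E v_N(h)\le CN^{1-H-2\alpha}=CN^{\theta}$.
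\end{proof}

\begin{remark}
(i) Let $q\ge3$. By Theorem \ref{thm:reg} and Fatou's lemma, the perturbation of
Theorem \ref{thm:sharp} satisfies
$$0<\liminf_NN^{-\theta}v_N(h)<\infty\quad\text{almost surely.}$$
Thus the two theorems leave no gap, not even a logarithmic one. For $q=2$ the
dividing line runs between absolute continuity and bounded variation.

(ii) For $q=2$, the law of $Z+2L$ is a mixture of translates of $\mu$. It is
equivalent to $\mu$, although by Theorem \ref{thm:det} almost every one of these
translates is singular to $\mu$. By Theorem \ref{thm:ind}(ii), the law of $Z-2L$
is singular to $\mu$. We have not described all admissible independent
perturbations in this case.

(iii) For $q\ge3$, Theorem \ref{thm:reg} excludes non-zero admissible
perturbations which are H\"older continuous of some order greater than
$H+r\alpha$. For odd $q$ this exponent is optimal, since the perturbation
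constructed above is H\"older continuous of every order less than $H+\alpha$. For
even $q$ we claim sharpness only in terms of the variations $v_N$.
\end{remark}

\end{document}
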